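\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\one}{\mathbf 1}

\title{Sharp asymptotics for long cycles in percolation\\ on high-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Hofstad and Sapozhnikov proved that, in critical percolation on a high-dimensional torus with $V=r^d$ vertices, a given vertex lies on a long open cycle with probability of order $V^{-2/3}$. Under the same hypothesis, we show that this probability is asymptotic to $a\chi/V$, where $\chi$ is the expected cluster size and $a$ is a constant. The formula has a power-law error term and holds whenever $|p-p_c|=o(r^{-2})$, a range much wider than the scaling window. For large $d$, it yields an explicit Erd\H{o}s--R\'enyi limit throughout the window.

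We also count the long cycles. At $p_c$, the number of edges that must be deleted to destroy them has mean $\frac{d-6}{6}\log r+O(1)$ and is asymptotically normal. The probability that no cluster wraps around the torus is of order exactly $r^{-(d-6)/6}$. The proofs rest on a quantitative mixing estimate for the two ends of an open connection.
\end{abstract}

\section{Introduction and results}

Near its critical point, percolation on a high-dimensional torus with $V$ vertices resembles the Erd\H{o}s--R\'enyi random graph (ERRG). In a window of width $V^{-1/3}$, the largest clusters have order $V^{2/3}$ vertices \cite{BCHSS,HH,HH2}, and the two-point function levels off at height of order $V^{-2/3}$ \cite{HS,HMS}. For large $d$, Blanc-Renaudie and Nachmias \cite{BN} proved that the cluster sizes converge to the limit found by Aldous \cite{Al} for the ERRG.

Cycles were studied by van der Hofstad and Sapozhnikov. Their main theorem \cite[Theorem 1.1]{HS} says that, at $p_c$, a vertex lies on a long cycle with probability between two constant multiples of $V^{-2/3}$. They left its extension to the scaling window as an open problem. We replace these bounds by an asymptotic formula, valid in and beyond the window, and we determine how many long cycles there are.

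\subsection{Percolation in high dimensions}

We consider nearest-neighbor bond percolation on $\T=(\Z/r\Z)^d$, where $d>6$, and put $V=r^d$. Its law is $\PP_p$, the cluster of $x$ is $\cC(x)$, and
\[
\tau_p(x)=\PP_p(0\lr x),\qquad \chi_p=\E_p|\cC(0)|.
\]
The corresponding objects on $\Z^d$ carry a superscript $\Z$, and $p_c$ is the critical point of $\Z^d$. As in \cite{HS}, we assume throughout that
\begin{equation}\label{T}
\tau^\Z_{p_c}(x)\asymp(1+|x|)^{2-d}.
\end{equation}
This is a theorem for $d\ge11$ \cite{Ha,FH}.

Distances and diameters refer to the supremum norm. The cube of radius $j$ around $x$ is $Q_j(x)$, its inner boundary is $\partial Q_j(x)$, and $Q_j=Q_j(0)$. Constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $d$, the constants in \eqref{T}, and the parameter $\Lambda$ where it appears. We always take $r$ sufficiently large, and we omit integer parts when they do not matter.

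\subsection{Main results}

A \emph{path} is a walk that repeats no edge, and a \emph{cycle} is a closed path. Following \cite{HS}, a cycle is \emph{long} if it meets $\partial Q_{r/4}(x)$ for each of its vertices $x$. Let $W$ be the event that $0$ lies on an open long cycle, and put
\[
\eps=\eps(p)=|p-p_c|+V^{-1/3}.
\]

\begin{theorem}[Probability of lying on a long cycle]\label{thmA}
Assume \eqref{T}. There is a constant $a\in(0,\infty)$ such that, whenever $r^2\eps(p)\le c$,
\[
\Big|\frac{V}{\chi_p}\,\PP_p(W)-a\Big|\le C\big(r^2\eps(p)\big)^{c}.
\]
In particular, if $|p-p_c|=o(r^{-2})$, then the expected number of vertices on open long cycles is $(a+o(1))\chi_p$.
\end{theorem}

On the subcritical side the scale $r^{-2}$ is the right one. When $r^2(p_c-p)\to\infty$, the bound \eqref{psi} below gives $\PP_p(W)=o(\chi_p/V)$.

Let $\mathbf Z_\lambda$ be the decreasing sequence of lengths of the excursions above the running minimum of a Brownian motion with drift $\lambda-t$ at time $t$. By \cite[Theorem 1.1]{BN}, for sufficiently large $d$ there are $b_1,b_2>0$ with the following property. At $p=p_c+b_1\lambda V^{-1/3}$, the ordered cluster sizes, multiplied by $b_2V^{-2/3}$, converge in law in $\ell^2$ to $\mathbf Z_\lambda$. We use this result only for the next corollary.

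\begin{corollary}[The limit in the scaling window]\label{corA}
For sufficiently large $d$ and every $\lambda\in\mathbb R$,
\[
\lim_{r\to\infty}V^{2/3}\,\PP_{p_c+b_1\lambda V^{-1/3}}(W)=a\,b_2^{-2}\,\E\|\mathbf Z_\lambda\|_2^2 .
\]
\end{corollary}

We count cycles as in \cite{HS}. Let $Y_k$ be the least number of edges whose deletion destroys all open long cycles with at most $k$ edges, and let $Y=Y_\infty$. Define $Y_k^{\rm nc}$ and $Y^{\rm nc}$ in the same way for non-contractible cycles. Every non-contractible cycle is long. We use the convention $0^0=1$.

\begin{theorem}[Number of long cycles]\label{thmB}
Assume \eqref{T} and fix $\Lambda\ge1$. Uniformly in $p\in[p_c-r^{-2},p_c+\Lambda V^{-1/3}]$, $k\in[r^2,\infty]$ and $s\in[0,1]$,
\[
\log\E_p\big[s^{Y_k}\big]=(s-1)\Big(\frac12\log\frac{\min\{k,1/\eps(p)\}}{r^2}+O(1)\Big).
\]
The same formula holds for $Y_k^{\rm nc}$.
\end{theorem}

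\begin{corollary}[Wrapping probability and central limit theorem]\label{corB}
Assume \eqref{T}, let $|p-p_c|\le\Lambda V^{-1/3}$, and put $\mu_r=\frac{d-6}6\log r$. Then
\[
\PP_p(Y=0)\asymp r^{-(d-6)/6},\qquad \E_pY=\mu_r+O(1),\qquad \frac{Y-\mu_r}{\sqrt{\mu_r}}\ \xrightarrow{\ d\ }\ \mathcal N(0,1).
\]
Moreover, $\PP_p(Y_k=0)\asymp r/\sqrt k$ for $r^2\le k\le V^{1/3}$. All of this also holds for $Y^{\rm nc}$ and $Y^{\rm nc}_k$.
\end{corollary}

The variable $Y$ is a sum of contributions $Y(\cC)$ of the individual clusters. Let $Y^{[h]}=\sum_{|\cC|>h}Y(\cC)$. It is shown in \cite[Theorem 1.3]{HS} that $\E_{p_c}Y^{[h]}\le CV^{2/3}/h$. The true growth is logarithmic.

\begin{theorem}[Long cycles in large clusters]\label{thmC}
Assume \eqref{T}. For $|p-p_c|\le\Lambda V^{-1/3}$ and $r^4\le h\le V^{2/3}$,
\[
\E_pY^{[h]}=\tfrac14\log(V^{2/3}/h)+O(1).
\]
\end{theorem}

\subsection{Related results on near-critical percolation}\label{secrel}

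The main results follow from two estimates on the local geometry at the ends of a connection. Fix any integer $\ell\in[r^{1/d}/4,r^{1/d}]$ and put $m=\lfloor\ell^{1/d}\rfloor$. The \emph{local cluster} $L_x$ is the open cluster of $x$ inside $Q_\ell(x)$, viewed as a subgraph of $\T$ rooted at $x$. Let $\mathcal S$ be the set of all possible local clusters, with all possible roots. For $\alpha,\beta\in\mathcal S$ with roots $x,y$, put
\[
\pi_p(\alpha,\beta)=\frac{\PP_p(L_x=\alpha,\ L_y=\beta,\ x\lr y)}{V\chi_p},\qquad \nu_p(\alpha)=\sum_\beta\pi_p(\alpha,\beta).
\]
Thus $\pi_p$ is a symmetric probability measure with marginal $\nu_p$. For vectors and matrices alike, $\|\cdot\|$ is the sum of the absolute values of all entries. The small constant $\eta>0$ below is fixed in Lemma \ref{lem2pt}.

\begin{theorem}[Mixing]\label{thmmix}
Assume \eqref{T}. If $\eps(p)\le2\eta r^{-2}$, then
$\|\pi_p-\nu_p\otimes\nu_p\|\le C(r^2\eps(p)+1/m)$.
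\end{theorem}

Call a pair $(q,p)$ \emph{admissible} if $q=p_c-t$ with $2\eps(p)\le t\le\eta r^{-2}$. For such a pair, set
\begin{equation}\label{par}
\delta=\frac{p-q}{1-q},\qquad n=\lfloor r(r^2t)^{1/d}\rfloor,\qquad \theta=\frac{\eps(p)}t+\frac1m,\qquad \vt=\theta+r^2t.
\end{equation}
For neighbors $x\sim y$, let $H_{xy}$ be the event that $x$ and $y$ are connected, but not inside $Q_n(x)$.

For $\alpha,\beta\in\mathcal S$ with roots $u,v$, let $G(\alpha,\beta)=1$ if $u\sim v$ and $\beta$ contains a path from $v$ to $\partial Q_\ell(v)$ with no vertex in $\alpha$. Otherwise let $G(\alpha,\beta)=0$. For $F:\mathcal S\to\mathbb R$, put
\[
\kappa_q(F)=V\sum_{\alpha,\beta}F(\alpha)\nu_q(\alpha)G(\alpha,\beta)\nu_q(\beta).
\]

\begin{theorem}[Distant connections between neighbors]\label{thmclose}
Assume \eqref{T} and let $(q,p)$ be admissible.
\begin{itemize}
\item[(a)] $\|\nu_p-\nu_q\|+|\delta\chi_q\kappa_q(1)-1|\le C\vt$.
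\item[(b)] For every translation-invariant $F:\mathcal S\to[0,1]$,
\[
\sum_{y\sim0}\E_p[F(L_0);H_{0y}]=\big(\kappa_q(F)+O(\vt)\big)\chi_p/V .
\]
\item[(c)] For $h\ge1$, $\ \PP_p(H_{xy},\,|\cC(x)|\le h)\le C\big(\vt+t\,\E_q[|\cC(0)|\wedge h]\big)\chi_p/V$.
\end{itemize}
\end{theorem}

\subsection{Discussion}

\paragraph{Cycles on the ERRG and on the torus.}
The critical ERRG on $V$ vertices has about $1/(2k)$ cycles of length $k$, on average, for $1\ll k\ll V^{1/3}$. It has about $\frac16\log V$ cycles in all, and it is a forest with probability of order $V^{-1/6}$; see \cite{FKP,JKLP}. Theorem \ref{thmB} gives the same count on the torus, with the same constant $\frac12$, except that the lengths start at $r^2$. By \cite[Theorem 1.2]{HS}, the long cycles of the \emph{largest} clusters have length of order $V^{1/3}$. Our results show that most long cycles have intermediate lengths and lie in smaller clusters.

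\paragraph{Earlier work and methods.}
Carpenter and Werner \cite{CW} proved existence and tightness of macroscopic loops in a box of $\Z^d$, which corresponds to the single scale $k\asymp r^2$. Metric convergence of the largest torus clusters is announced in \cite{BN}, and concerns the scale $k\asymp V^{1/3}$.

The idea that sprinkling drives a connection matrix towards rank one is central to \cite{BN}, where it is applied to the random matrix of contacts between clusters. We apply it to an averaged matrix. On $\Z^d$, asymptotic independence of the two ends of a connection is the two-blob estimate of Blanc-Renaudie and Hutchcroft \cite{BH}; see also \cite{CCHS}. We need a power-law rate, jointly with equidistribution on the torus, under \eqref{T} alone. The lower bound in our mixing proof is the argument of Aizenman and Newman \cite{AN}, and the use of positivity to obtain mixing is in the spirit of Kesten \cite{Ke}. The count of exit edges in Section \ref{secmix} is close to the reversed Simon--Lieb inequality of Duminil-Copin and Panis \cite{DP}.

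\paragraph{Open problems.}
We do not prove that the $O(1)$ terms in Theorems \ref{thmB} and \ref{thmC} converge. Corollary \ref{corA} needs the dimensions covered by \cite{BN}, whereas our other results need only \eqref{T}. We expect that $\PP_p(W)\sim a\chi_p/V$ for all $p=p(r)\ge p_c$ tending to $p_c$.

\paragraph{Organization of this paper.}
Section \ref{secprel} contains preliminary estimates. In Sections \ref{secA}--\ref{secC} we deduce the main results from Theorems \ref{thmmix} and \ref{thmclose}. These are proved in Sections \ref{secmix} and \ref{secclose}, which use nothing from Sections \ref{secA}--\ref{secC}.

\section{Preliminary results}\label{secprel}

We use the BK and Harris inequalities and Russo's formula freely. Disjoint occurrence is denoted by $\circ$. A connection \emph{off} $A$ is one that uses no vertex of $A$. We write $B_k(x)$ for the ball of radius $k$ in the graph distance of $\cC(x)$, and $\partial B_k(x)=B_k(x)\setminus B_{k-1}(x)$.

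\subsection{Previous results}

\begin{theorem}\label{known}
Assume \eqref{T}.
\begin{itemize}
\item[(i)] For $0<t<p_c$, $\ \tau^\Z_{p_c-t}(x)\le C(1+|x|)^{2-d}e^{-c\sqrt t|x|}$ and $\chi^\Z_{p_c-t}\asymp1/t$.
\item[(ii)] For $CV^{-1/3}\le t\le cr^{-2}$ and all $x\in\T$, $\ \tau_{p_c-t}(x)\ge c/(tV)$.
\item[(iii)] $\PP^\Z_{p_c}(0\lr\partial Q_j)\le Cj^{-2}$ and $\sum_{y\in\partial Q_j}\PP^\Z_{p_c}(0\lr y\text{ in }Q_j)\le C$.
\item[(iv)] For percolation on any subgraph of $\T$, $\ \PP_{p_c}(\partial B_k(x)\ne\varnothing)\le C/k$.
\item[(v)] The measures $\PP_p$ and $\PP^\Z_p$ can be coupled as follows. If $y\in\cC^\Z(0)$ does not project into $\cC(0)$, then
$\{0\lr z\}\circ\{z\lr v_1\}\circ\{z\lr v_2\}\circ\{v_1\lr y\}$ occurs in $\Z^d$ for some $z$ and some $v_1\ne v_2$ that are congruent modulo $r$.
\end{itemize}
\end{theorem}

Part (i) is \cite[Theorem 1.1]{HMS} together with \cite{AN}. Part (ii) is in \cite[Theorem 1.3]{HMS}, the case of bounded $|x|$ being trivial. Part (iii) is \cite[Theorem 1]{KN} and \cite[Theorem 1.5(a)]{HS}. Part (iv) is due to \cite{KNAO,HH2}; see \cite[Theorem 2.1(i)]{HS}. Part (v) is \cite[Proposition 2.1]{HH}; see also \cite[Proposition 2.1]{HS}.

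\subsection{Comparing the torus and the lattice}

The next lemma is an instance of McDiarmid's comparison principle \cite{Mc}.

\begin{lemma}[Lifting]\label{lift}
Consider a finite family of edge sets in $\Z^d$, each of which projects injectively to $\T$. The probability that some member has an open projection is at most the probability that some member is open in $\Z^d$.
\end{lemma}

\begin{proof}
Start from the periodic extension of the torus configuration. Give independent states to the lifts of one torus edge at a time. Given all other edges, the event is either decided or requires at least one of certain lifts to be open. So its probability never decreases.
\end{proof}

In particular, $\tau_p(x)\le\sum_{z\in\Z^d}\tau^\Z_p(x+rz)$, and Theorem \ref{known}(i) gives
\begin{equation}\label{sub}
\tau_{p_c-t}(x)\le C\Big((1+|x|)^{2-d}+\frac1{tV}\Big)e^{-c\sqrt t|x|},\qquad \chi_{p_c-t}\le\frac Ct .
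\end{equation}
For $\alpha$ rooted at $0$ we have $V\nu_q(\alpha)=\E_q[|\cC(0)|;L_0=\alpha]/\chi_q$. Let $\nu_q^\Z(\alpha)$ be the same ratio on $\Z^d$.

\begin{lemma}\label{lemZ}
For $q=p_c-t$ with $0<t<p_c$, $\ \sum_{\alpha\text{ rooted at }0}|V\nu_q(\alpha)-\nu^\Z_q(\alpha)|\le C/(t^3V)$.
\end{lemma}

\begin{proof}
The event $\{L_0=\alpha\}$ fixes the edges of $Q_\ell$ that touch $\alpha$. Every vertex of $\cC(0)\setminus\alpha$ is joined to $\alpha$ by an open path using none of these edges. Lift such paths from their starting points in $\alpha$. Lemma \ref{lift} then gives $\chi_qV\nu_q(\alpha)\le\chi^\Z_q\nu^\Z_q(\alpha)$. So the sum in the statement is at most $2(1-\chi_q/\chi_q^\Z)$.

The vertices $y\in\cC^\Z(0)$ for which the event in Theorem \ref{known}(v) fails project injectively into $\cC(0)$; to see injectivity, take $v_1=y$. In that event, one of $|v_1-z|,|v_2-z|$ is at least $r/2$. The BK inequality and Theorem \ref{known}(i) therefore give $\chi^\Z_q-\chi_q\le C(\chi_q^\Z)^3/(tV)$.
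\end{proof}

\subsection{Connection probabilities near $p_c$}

Let $k\ge r$ and $p\le p_c+\Lambda/k$. If the configuration is thinned to any parameter at least $p_c-1/k$, a given open path with at most $2k$ edges survives with probability at least $c$. Hence, for any family of such paths,
\begin{equation}\label{thin}
\PP_p(\text{one of them is open})\le C\,\PP_{p_c-1/k}(\text{one of them is open}).
\end{equation}
A surviving geodesic is still a geodesic, so Theorem \ref{known}(iv) also holds at $p$. (For $p<p_c$, apply it to a random subgraph.) Together with \eqref{sub}, this gives
\begin{equation}\label{ball}
\E_p|B_{2k}(0)|\le Ck,\qquad \E_p[|\cC(0)|\wedge k^2]\le Ck .
\end{equation}

Let $\tau_p^j(x)$ be the probability that $0$ is joined to $x$ by an open path of diameter at least $j$. Call a path \emph{confined} if its diameter is at most $r/2-2$, and define $\sigma_p^j(x)$ like $\tau^j_p(x)$ using only confined paths. A long cycle has diameter at least $r/5$. A cycle that is not long is confined.

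For $p\le p_c$ and $j\le r$, both on $\T$ and on $\Z^d$,
\begin{equation}\label{exit}
\tau_p^j(x)\le C\max_{|z|\ge j/10}\tau_p(z).
\end{equation}
This is trivial if $|x|\ge j/10$. Otherwise, cut the path at its first visit to $\partial Q_{\lceil j/4\rceil}$ and use Theorem \ref{known}(iii).

Put $g_j(x)=(1+j+|x|)^{2-d}$ and $g=g_0$. Since $d\ge7$, elementary summation on $\T$ gives, for $j\le r$,
\begin{equation}\label{g}
\|g\|\le Cr^2,\quad g_j*g\le Cr^2g_j,\quad (g_j*g*g)(x)\le C(1+j+|x|)^{6-d},\quad g^{*4}\le Cr .
\end{equation}
We write $(f\star f')(x)=\sum_{(u,v)}f(u)f'(x-v)$. Here and below, $(u,v)$ runs over oriented edges.

\begin{lemma}\label{lem2pt}
There is $\eta\in(0,32^{-d})$ such that the following hold when $\eps=\eps(p)\le2\eta r^{-2}$.
\begin{itemize}
\item[(a)] $c/\eps\le\chi_p\le C\eps^2V$.
\item[(b)] $\tau^j_p\le C(g_j+\chi_p/V)$ and $\sigma_p^j\le Cg_j$ for $0\le j\le r$.
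\item[(c)] With $\bar p=p_c-\eps$,
\[
\PP_p(v\lr y,\ v'\lr y)\le C\eps\,\tau_p(v-y)+C\sum_z\tau_p(v-z)\tau_p(z-y)\tau_{\bar p}(z-v').
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $k=1/\eps$.

(a) The lower bound follows from Theorem \ref{known}(ii) and monotonicity. For the upper bound we argue as in \cite[Section 8]{HS}. If $x\in\cC(0)\setminus B_{2k}(0)$, then $\partial B_k(0)\neq\varnothing$, and $\partial B_k(x)\neq\varnothing$ in the graph off $B_k(0)$. Conditioning on $B_k(0)$ gives $\chi_p\le Ck+CV/k^2\le C\eps^2V$.

(b) Let $q=p_c-2\eta r^{-2}$ and $\delta=(p-q)/(1-q)$. By \eqref{sub}, \eqref{exit} and (a), the first bound holds at $q$, with a constant independent of $\eta$. So does the second, because a confined path from $0$ lies in a cube that embeds in $\Z^d$.

Obtain the $p$-configuration by adding an independent $\delta$-percolation to a $q$-configuration. Cut an open path at its first edge that is not $q$-open. With $i=\lfloor j/2\rfloor$, the BK inequality gives
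\[
\tau_p^j\le\tau_q^j+\delta\big(\tau_q^{i}\star\tau_p+\tau_q\star\tau_p^{i}\big).
\]
Let $K$ be the least constant for which the first bound holds at $p$ for all $j$. Insert the bounds at $q$ on the right. Their constant parts contribute at most $C\delta\chi_q\chi_p/V\le C\chi_p/V$ to the convolutions. By \eqref{g}, the other parts contribute at most $C\delta r^2K(g_j+\chi_p/V)$. Hence $K\le C+C\eta K$, and $K\le C$ for small $\eta$. Subpaths of confined paths are confined, so the same argument, without the constant parts, applies to $\sigma^j_p$.

(c) Suppose that both connections occur. If $v\lr y$ off $B_k(v')$, then $\partial B_k(v')\ne\varnothing$. Conditioning on this ball gives the first term. Otherwise, $v'$ is within intrinsic distance $k$ of an open path from $v$ to $y$. Let $z$ be a nearest vertex on that path. The BK inequality and \eqref{thin} give the second term.
\end{proof}

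We will often convolve three or four two-point functions, at parameters $p_1,p_2,\dots$ covered by the lemma. Since $\|g\|\le C\chi_{p_i}$, part (b) bounds the result by
\begin{equation}\label{conv}
C\Big(\text{the convolution of the corresponding functions }g_j\Big)+\frac CV\prod_i\chi_{p_i}.
\end{equation}

For an admissible pair $(q,p)$, the lemma and \eqref{par} give
\begin{equation}\label{adm}
\begin{gathered}
\delta\asymp t\asymp1/\chi_q,\qquad cr^2\le\chi_q\le C\theta\chi_p,\qquad \eps\chi_q+\chi_q^2\chi_p/V\le C\theta,\\
r^{2/3}\le n\le r/32,\qquad n^d/V\le\vt,\qquad n^{2-d}\le C\chi_q/V .
\end{gathered}
\end{equation}
Moreover, for $p'\in\{q,p\}$,
\begin{equation}\label{far}
\tau^j_{p'}(x)\le C\chi_{p'}/V\ \text{ if }j+|x|\ge n/2,\qquad \PP_{p'}(0\lr\partial Q_j)\le Cj^{-2}\ \text{ if }j\le\ell.
\end{equation}
The last bound holds because raising the parameter from $p_c$ to $p$ changes an edge of $Q_\ell$ with probability at most $C/r$. Finally, $\PP_p(W)\le\tau_p^{r/5}(0)\le C\chi_p/V$.

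\section{Proof of Theorem \ref{thmA}}\label{secA}

Fix an admissible pair $(q,p)$ and an integer $1\le M\le m$. Two vertices are \emph{doubly connected} if they coincide or are joined by two edge-disjoint open paths. This is an equivalence relation, and each class induces a $2$-edge-connected graph. Let $S(\alpha)$ be the class of the root in $\alpha\in\mathcal S$.

An open oriented edge $(x,y)$ is a \emph{link} if $H_{xy}$ occurs once that edge is closed. A link is a bridge of the open subgraph of $Q_n(x)$, so closing it does not change $S(L_x)$. Let $X$ be the number of links $(x,y)$ such that $S(L_x)$ contains $0$ and has diameter at most $M$. Put $F_M(\alpha)=|S(\alpha)|\one\{\operatorname{diam}S(\alpha)\le M\}$. By translation invariance,
\begin{equation}\label{EX}
\E_pX=\frac p{1-p}\sum_{y\sim0}\E_p[F_M(L_0);H_{0y}].
\end{equation}
We show that $X$ is usually equal to $2\cdot\one_W$. Let $E$ be the event that $0$ lies on an open cycle that stays in $Q_{2n}$ and leaves $Q_{M/2}$.

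\begin{lemma}[Counting links]\label{lemX}
\begin{itemize}
\item[(a)] $\PP_p(W\cap E)\le CM^{6-d}\chi_p/V$, and $X\ge2$ on $W\setminus E$.
\item[(b)] $\PP_p(\{X\ge1\}\setminus W)\le C\vt\chi_p/V$.
\item[(c)] $\PP_p(X\ge3)\le CM^{3d}\vt\chi_p/V$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\gamma$ be a cycle as in $E$. On a long cycle through $0$, start at a vertex of $\partial Q_{r/4}$ and walk in both directions until $\gamma$ is reached, at $z$ and $z'$. This gives a path of diameter at least $r/8$ that is edge-disjoint from $\gamma$. The vertices $0,z,z'$ cut $\gamma$ into three confined paths, one of diameter at least $M/6$. The BK inequality, Lemma \ref{lem2pt}(b) and \eqref{g} give the stated bound.

Off $E$, the class $S$ of $0$ in the open subgraph of $Q_{2n}$ lies in $Q_{M/2}$. Hence $S(L_x)=S$ for every $x\in S$. A long cycle through $0$ contains at least two edges between $S$ and its complement. These are bridges in $Q_{2n}$ and lie on a cycle. Oriented away from $S$, they are links counted by $X$.

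(b) If $(x,y)$ is counted by $X$, then $x$ is doubly connected both to $0$ and to a vertex outside $Q_n(x)$. So $0$ lies on a cycle of diameter at least $n/2$. Off $W$ this cycle is confined, and $\sigma_p^{n/2}(0)\le Cn^{2-d}\le C\vt\chi_p/V$.

(c) Let $e_i=(x_i,y_i)$, $i=1,2,3$, be distinct links counted by $X$. Since $S(L_{x_i})\subset Q_M\subset Q_{\ell/2}\subset Q_\ell(x_i)$, each $S(L_{x_i})$ equals the class $S$ of $0$ in $Q_{\ell/2}$. Each $e_i$ is a bridge in $Q_{\ell/2}$. It is the first edge of an open path $\gamma_i$ from $S$ to $S$ that leaves $Q_n(x_i)$ and has no interior vertex in $S$.

Only two edges of $\gamma_1$ touch $S$, so we may assume that $e_3\notin\gamma_1$. After crossing $e_3$, follow $\gamma_3$ until it reaches $\partial Q_{\ell/2}$ or a vertex $z$ of $\gamma_1$. In the second case, $z$ cuts $\gamma_1$ into two parts. Both leave $Q_{\ell/2}$, since $e_3$ separates $z$ from $S$ in that cube. Join a part that leaves $Q_n(x_1)$ to the initial piece of $\gamma_3$. In both cases we obtain
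\[
\{\text{an open path of diameter}\ge n/2\text{ has both ends in }Q_M\}\circ\{Q_M\lr\partial Q_{\ell/2}\}.
\]
By \eqref{far}, this has probability at most $CM^{2d}(\chi_p/V)\cdot M^d\ell^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Both $X$ and $F_M$ are at most $CM^d$. Lemma \ref{lemX}, \eqref{EX} and Theorem \ref{thmclose}(b) give
\[
\frac V{\chi_p}\PP_p(W)=\frac p{2(1-p)}\kappa_q(F_M)+O(M^{6-d}+M^{4d}\vt).
\]
Now $\kappa_q(F_M)$ is the sum of $F_M(\alpha)G(\alpha,\beta)\,V\nu_q(\alpha)\,V\nu_q(\beta)$ over all $\beta$ and all $\alpha$ rooted at $0$. By Lemma \ref{lemZ}, replacing $V\nu_q$ by $\nu_q^\Z$ and its translates costs $O(M^d\vt)$. So does replacing $p$ by $p_c$ in the prefactor. Thus
\begin{equation}\label{amp}
\frac V{\chi_p}\PP_p(W)=a(\ell,t,M)+O(M^{6-d}+M^{4d}\vt),
\end{equation}
where $a(\ell,t,M)$ is defined on $\Z^d$ and involves neither $r$ nor $p$.

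Choose $\ell=\lfloor r^{1/d}\rfloor$, $t=\sqrt\eps/r$ and $M=\lfloor\vt^{-1/(5d)}\rfloor$. The pair is admissible when $r^2\eps$ is small. Since $r^2\eps\ge r^{2-d/3}$, we have $1/m\le C(r^2\eps)^c$. Hence both $\vt$ and the error in \eqref{amp} are $O((r^2\eps)^c)$.

Let $a_r=V\PP_{p_c}(W)/\chi_{p_c}$. The pair $(q,p_c)$ is also admissible, with a value of $\vt$ that is no larger. So \eqref{amp} gives
\[
|V\PP_p(W)/\chi_p-a_r|\le C(r^2\eps)^c .
\]
For $p=p_c$, the same $\ell,t,M$ can be used on every torus of side $r'\in[r,2r]$, with a comparable $\vt$. Hence $|a_r-a_{r'}|\le Cr^{-c}$. Summing over dyadic scales shows that $a_r=a+O(r^{-c})$ for some $a$. Finally, $a>0$, because $\PP_{p_c}(W)\ge cV^{-2/3}$ by \cite[Theorem 1.1]{HS}, while $\chi_{p_c}\le CV^{1/3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
The variable $V^{-4/3}\sum_\cC|\cC|^2$ has mean $V^{-1/3}\chi_p$ and converges in law to $b_2^{-2}\|\mathbf Z_\lambda\|_2^2$. By the BK and tree-graph inequalities \cite{AN}, its second moment is at most $V^{-8/3}(V^2\chi_p^2+3V\chi_p^5)=O(1)$. So the means converge, and Theorem \ref{thmA} applies.
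\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secB}

\subsection{The rate at which long cycles appear}

In this subsection,
\begin{equation}\label{range}
p=p_c-\rho,\qquad C_1V^{-1/3}\le\rho\le r^{-2}/C_1,\qquad \zeta=r^2\rho+\frac1{\rho V^{1/3}},
\end{equation}
where $C_1$ is a large constant. We write $\chi=\chi_p\asymp1/\rho$ and use the admissible pair with $t=\sqrt\eps/r$. Then $\vt+\chi^3/V\le C\zeta^c$.

For $e=\{x,y\}$, let $I_e$ be the event that $e$ is closed and that opening it increases $Y$. The increase is then exactly one. The event $I_e$ implies that $y\in\cC(x)$, and it is determined by the graph $\cC(x)$. Put $I_e^0=I_e\cap\{Y(\cC(x))=0\}$.

\begin{lemma}\label{lemI}
Each of the following quantities is at most $C\zeta^c\chi/V$:
\[
\PP_p(H_{xy}\setminus I^0_e),\qquad \PP_p(I_e\setminus H_{xy}),\qquad \E_p\big[(1-\PP_p(W))^{-|\cC(x)|}-1;\,I_e\big].
\]
\end{lemma}

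\begin{proof}
\emph{Step 1.} We claim that
\begin{equation}\label{two}
\PP_p\big(H_{xy},\,Y(\cC(x))\ge1\big)\le C(n^{6-d}+\chi^3/V)\,\chi/V .
\end{equation}
Let $\gamma$ be an open self-avoiding path from $x$ to $y$, and let $\gamma'$ be a long cycle in $\cC(x)$. If they have no common vertex, then
\[
\{x\lr w\}\circ\{w\lr y\}\circ\{w\lr z\}\circ\{z\text{ lies on a long cycle}\}
\]
occurs for some $w,z$. One of the first two connections has diameter at least $n/2$. This case contributes at most $C\chi^2(\chi/V)^2$.

Otherwise, let $z$ and $z'$ be the first and last vertices of $\gamma$ on $\gamma'$. They cut $\gamma'$ into two paths. One has diameter at least $r/10$ and gives a factor $C\chi/V$. The other, together with $\gamma[x,z]$ and $\gamma[z',y]$, joins $x$ to $y$, so one of these three paths has diameter at least $n/3$. Now \eqref{conv} proves \eqref{two}.

Suppose that $H_{xy}$ occurs and $Y(\cC(x))=0$, but $I_e$ fails. Then the cycle $\gamma\cup e$ is not long, so $\gamma$ is confined. This has probability at most $Cn^{2-d}\le C\vt\chi/V$. The first bound follows.

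\emph{Step 2.} Take a configuration in $I_e\setminus H_{xy}$ with $x=0$, and open $e$. This changes probabilities by a bounded factor, and now $W$ occurs. Discard the event $E$ of Section \ref{secA}. By the proof of Lemma \ref{lemX}(a), a link $f$ leaves the class $S\subset Q_{M/2}$ of $0$. Discard also the event that, for some link starting in $Q_M$, its cluster contains a long cycle after that link is closed. This event is bounded by \eqref{two} and a union bound.

In the remaining configurations $Y(\cC(0))=1$. By the definition of $I_e$, the graph $\cC(0)\setminus e$ then has no long cycle. Since $H_{xy}$ failed although $x\lr y$, the edge $e$ lies in $S$ and can be bypassed within $S$. So $f$ lies on a cycle of $\cC(0)\setminus e$. This cycle is confined, and it has diameter at least $n$ because $f$ is a link. Altogether,
\[
\PP_p(I_e\setminus H_{xy})\le C\big(M^{6-d}+M^d(\vt+\zeta)\big)\chi/V .
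\]
Take $M=\lfloor(\vt+\zeta)^{-1/(2d)}\rfloor$.

\emph{Step 3.} On $I_e$ there is an open path $\gamma$ from $x$ to $y$ of diameter at least $r/5$. Given $j$ vertices of $\cC(x)$, join them one after another to the union of the paths drawn so far. As in the tree-graph inequality, this gives one of $(2j-1)!!$ tree diagrams with $2j+1$ edge-disjoint lines. At most $j+1$ of the lines form $\gamma$, and one of those has diameter at least $r/(5j+5)$. That line contributes at most $C(j+1)^d\chi/V$. The other lines form two trees rooted at $x$ and $y$, which sum to $\chi^{2j}$. Thus
\[
\E_p[|\cC(x)|^j;I_e]\le C(j+1)^{d+1}2^jj!\,\chi^{2j}\cdot\chi/V .
\]
Use $(1-\PP_p(W))^{-1}\le e^{C\chi/V}$ and expand the exponential. For large $C_1$, the terms with $j\ge1$ sum to at most $C(\chi^3/V)\chi/V$.
\end{proof}

\begin{proposition}[Creation rate]\label{rate}
In the range \eqref{range}, uniformly in $s\in[0,1]$,
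\[
\frac1{1-p}\sum_e\PP_p(I_e)=\frac{1+O(\zeta^c)}{2\rho},\qquad
\frac{d}{dp}\log\E_p[s^Y]=(s-1)\,\frac{1+O(\zeta^c)}{2\rho}.
\]
\end{proposition}

\begin{proof}
Each edge has two orientations. So Lemma \ref{lemI} and Theorem \ref{thmclose}(a),(b) give
\[
\sum_e\PP_p(I_e)=\tfrac12\chi\big(\kappa_q(1)+O(\zeta^c)\big)=\tfrac12\chi\big(\kappa_p(1)+O(\zeta^c)\big).
\]
The pair $(p,p_c)$ is also admissible. For that pair, Theorem \ref{thmclose}(a) says that $\frac\rho{1-p}\chi\kappa_p(1)=1+O(\zeta^c)$. This proves the first formula.

Let $Z=\E_p[s^Y]$. By Russo's formula, $Z'=\frac{s-1}{1-p}\sum_e\E_p[s^Y;I_e]$. For a vertex set $A$, let $Z_A$ be the expectation of $s^Y$ for percolation off $A$. Deleting $A$ cannot increase $Y$, and it leaves $Y$ unchanged if no vertex of $A$ lies on a long cycle. By the Harris inequality,
\[
Z_A(1-\PP_p(W))^{|A|}\le Z\le Z_A .
\]
Conditioning on $\cC(x)$ gives $\E_p[s^Y;I_e]=\E_p[s^{Y(\cC(x))}Z_{\cC(x)};I_e]$. Hence
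\[
\PP_p(I_e^0)\le\E_p[s^Y;I_e]/Z\le\E_p\big[(1-\PP_p(W))^{-|\cC(x)|};I_e\big].
\]
By Lemma \ref{lemI}, both bounds equal $\PP_p(I_e)+O(\zeta^c\chi/V)$.
\end{proof}

\subsection{Integrating the rate}

For a family $\mathcal F$ of cycles, let $Y_{\mathcal F}$ be the least number of edges meeting all its open members. Let $\psi_{\mathcal F}(p)$ be the expected number of edges $e$ that lie on a member of $\mathcal F$ whose other edges are open. This is increasing in $p$. Russo's formula and the Harris inequality give
\begin{equation}\label{crude}
0\le-\frac d{dp}\log\E_p[s^{Y_{\mathcal F}}]\le\frac{1-s}{1-p}\,\psi_{\mathcal F}(p).
\end{equation}
We use four families: all long cycles (no subscript), those with at most $k$ edges (subscript $k$), those with more than $k$ edges (subscript $>k$), and the contractible long cycles (subscript ${\rm co}$).

By \eqref{sub} and \eqref{exit}, for all $0<\rho<p_c$,
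\begin{equation}\label{psi}
\psi(p_c-\rho)\le C(r^2+1/\rho)\,e^{-cr\sqrt\rho}.
\end{equation}
With \eqref{thin}, this gives
\begin{equation}\label{psik}
\psi_k(p)\le Ck\qquad\text{for }k\ge r^2,\ p\le p_c+\Lambda/k .
\end{equation}
A contractible cycle lifts to a cycle of $\Z^d$ whose edges project injectively. By Lemma \ref{lift}, \eqref{exit} on $\Z^d$ and Theorem \ref{known}(i),
\begin{equation}\label{psico}
\psi_{\rm co}(p_c-\rho)\le Cr^2e^{-cr\sqrt\rho}.
\end{equation}
Finally, remove $e$ from a long cycle with more than $k$ edges. The remaining path has at least $k/d$ vertices. Each of them cuts it into two parts, one of diameter at least $r/10$. The Markov and BK inequalities give
\begin{equation}\label{psilong}
\psi_{>k}(p_c-\rho)\le C/(k\rho^2)\qquad\text{for }\rho\le r^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $T=\min\{k,1/\eps(p)\}\in[r^2/2,V^{1/3}]$ and $p_*=p_c-C_1/T\le p$. We integrate $\frac d{dp}\log\E_p[s^Y]$ from $0$ to $p_*$. By \eqref{crude} and \eqref{psi}, the range $\rho\ge r^{-2}/C_1$ contributes $O(1-s)$. On the rest, Proposition \ref{rate} applies, and $\int\zeta^c\,d\rho/\rho=O(1)$. If the rest is empty, then $T\asymp r^2$. In either case,
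\begin{equation}\label{star}
\log\E_{p_*}[s^Y]=(s-1)\big(\tfrac12\log(T/r^2)+O(1)\big).
\end{equation}
By \eqref{psi}, \eqref{psico} and \eqref{psilong}, the integrals of $\psi_{\rm co}$ and $\psi_{>k}$ over $[0,p_*]$ are bounded. Also,
\[
Y_k^{\rm nc}\le Y_k\le Y\le Y_k^{\rm nc}+Y_{>k}+Y_{\rm co}.
\]
The Harris inequality and \eqref{crude} now give
\[
\E_{p_*}[s^Y]\le\E_{p_*}[s^{Y_k}]\le\E_{p_*}[s^{Y^{\rm nc}_k}]\le e^{C(1-s)}\,\E_{p_*}[s^Y].
\]
So \eqref{star} holds for $Y_k$ and $Y_k^{\rm nc}$.

It remains to pass from $p_*$ to $p$. Since $p-p_*\le C/T$, it suffices by \eqref{crude} to show that $\psi_k(p)\le CT$. If $T=k$, this is \eqref{psik}. Otherwise we use $\psi(p)\le C/\eps(p)$. This follows from \eqref{psi} if $p\le p_c-V^{-1/3}$, and from Lemma \ref{lem2pt}(a),(b) for the remaining values of $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
We have $\frac12\log(V^{1/3}/r^2)=\mu_r$. Taking $s=0$ gives the probabilities, and letting $s\uparrow1$ gives the mean. Taking $s=e^{-b/\sqrt{\mu_r}}$ gives
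\[
\E_p\exp\big(-b(Y-\mu_r)/\sqrt{\mu_r}\big)\to e^{b^2/2}\qquad\text{for all }b>0 .
\]
Convergence of moment generating functions to that of $\mathcal N(0,1)$ on an open interval implies convergence in law, even if the interval does not contain $0$ \cite{MRS}.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{secC}

Let $k=\sqrt h\in[r^2,V^{1/3}]$.

\begin{proof}[Proof of the upper bound]
Since $Y_k(\cC)\le Y(\cC)$ for every cluster,
\[
Y^{[h]}\le Y-Y_k+\sum_{|\cC|>h}Y_k(\cC).
\]
By Theorem \ref{thmB}, $\E_p[Y-Y_k]=\frac12\log(V^{1/3}/k)+O(1)$. For the last sum we adapt \cite[Lemma 5.1]{HS}. Mark each vertex independently with probability $1/h$. A cluster with more than $h$ vertices contains a mark with probability at least $\frac12$. In such a marked cluster, every long cycle with at most $k$ edges has a vertex $z$ for which
\[
\{z\text{ lies on a long cycle with at most }k\text{ edges}\}\circ\{z\lr\text{a mark}\}
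\]
occurs. Deleting the edges at all such vertices destroys these cycles. By the BK inequality, \eqref{psik} and \eqref{ball}, the last sum has mean at most $C\psi_k(p)\,\E_p[|\cC(0)|\wedge h]/h\le C$.
\end{proof}

\begin{proof}[Proof of the lower bound]
The variable $Y^{[h]}$ is increasing, and opening $e=\{x,y\}$ on $I_e\cap\{|\cC(x)|>h\}$ raises it by one. Let $p'=p_c-\rho$ with $(C_1\vee\Lambda)V^{-1/3}\le\rho\le c/k$. For small $c$, the choice $t=\sqrt{\rho/k}$ is admissible for $p'$. Theorem \ref{thmclose}(c) and \eqref{ball} then give
\[
\PP_{p'}(H'_{xy},\,|\cC(x)|\le h)\le C(\sqrt{\rho k}+1/m)\chi_{p'}/V .
\]
Here $H'_{xy}$ is defined with the radius $n$ belonging to this $t$. Since $t\le\sqrt{\eps(p')}/r$, it contains the event $H_{xy}$ of Lemma \ref{lemI}. That lemma, Proposition \ref{rate} and Russo's formula yield
\[
\frac d{dp'}\E_{p'}Y^{[h]}\ge\frac{1-C(\zeta+\rho k)^c}{2\rho}.
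\]
Integration gives $\E_pY^{[h]}\ge\frac12\log(V^{1/3}/k)-C$. If the range of $\rho$ is empty, this bound is trivial.
\end{proof}

\section{Proof of Theorem \ref{thmmix}}\label{secmix}

\subsection{Cutting a connection at a sprinkled edge}\label{seccut}

Fix an admissible pair $(q,p)$ and vertices $x,y$. Let $\omega,\xi,\omega'$ be independent configurations with parameters $q,\delta,p$. Let $A$ be the cluster of $x$ in $\omega$. Define $\tilde\omega$ to be $\omega\vee\xi$ on the edges touching $A$, and $\omega'$ on all other edges. Conditioning on the edges touching $A$ shows that $\tilde\omega$ has law $\PP_p$. Local clusters in $\omega,\omega',\tilde\omega$ are denoted by $L,L',\tilde L$.

An \emph{exit} is an oriented edge $(u,v)$ that is open in $\xi$, with $u\in A$ and $v\lr y$ off $A$ in $\omega'$. Let $N$ be the number of exits. If $y\notin A$, every $\tilde\omega$-open path from $x$ to $y$ leaves $A$ for the last time through an exit. Hence $x\lr y$ in $\tilde\omega$ if and only if $y\in A$ or $N\ge1$.

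Most errors will be bounded by the diagram
\[
U[f_1,f_2,f_3]=\sum_{w,z}f_1(w-x)f_2(w-u)f_3(w-z)\,\tau_p(v-z)\tau_p(z-y),
\]
where the $f_i$ are nonnegative and even. Clearly,
\begin{equation}\label{U}
\sum_{x,y,(u,v)}U[\tau_q,f_2,f_3]\le2dV\chi_q\chi_p\,\|f_2*f_3*\tau_p\|_\infty .
\end{equation}

\paragraph{Several exits.}
If $u,u'\in A$, then some vertex $w$ has edge-disjoint $\omega$-open paths to $x,u,u'$. Together with Lemma \ref{lem2pt}(c) and $\delta\chi_q\le C$, this gives
\begin{equation}\label{NN}
\E[N-1;\,(u,v)\text{ is an exit}]\le C\delta\eps\,(\tau_q*\tau_q)(u-x)\,\tau_p(v-y)+C\delta\,U[\tau_q,\tau_q,b],
\end{equation}
where $b=\delta\,\tau_q\star\tau_{\bar p}$. Since $\chi_{\bar p}\chi_p/V\le C\eps$, the bound \eqref{conv} gives
\begin{equation}\label{tri1}
\|\tau_q*b*\tau_p\|_\infty\le C\delta\big(r+\chi_q^2\chi_{\bar p}\chi_p/V\big)\le C\theta .
\end{equation}

\paragraph{Localizing the avoidance of $A$.}
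Let $u\in A$, $v\sim u$ and $|v-y|>\ell$. If $v\lr y$ off $A$ in $\omega'$, then $G(L_u,L'_v)=1$. For a partial converse, let $A_u\subset L_u$ be the $\omega$-cluster of $u$ inside $Q_m(u)$. Let $R(u,v,y)$ be the event $\{Q_m(u)\lr y\}\circ\{v\lr\partial Q_\ell(v)\}$ in $\omega'$. By \eqref{far},
\begin{equation}\label{R}
\PP(R(u,v,y))\le C\ell^{-2}\sum_{z\in Q_m(u)}\tau_p(z-y),\qquad\text{and}\qquad \ell^{-2}|Q_m|\le C\theta .
\end{equation}

\begin{lemma}[Rerouting]\label{reroute}
Suppose that $G(L_u,L_v')=1$ and that $R(u,v,y)$ fails. If $\gamma$ is an $\omega'$-open self-avoiding path from $v$ to $y$, then $\gamma\cup L'_v$ connects $v$ to $y$ off $A_u$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ meets $A_u$, and let $z$ be its last vertex there. Let $\gamma'\subset L'_v$ join $v$ to $\partial Q_\ell(v)$ off $L_u$. Since $R(u,v,y)$ fails, $\gamma'$ meets $\gamma[z,y]$, necessarily at a vertex other than $z$. Follow $\gamma'$ to that vertex and then follow $\gamma$.
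\end{proof}

If $v\lr y$ off $A_u$ but not off $A$, then $\{v\lr z\}\circ\{z\lr y\}$ occurs in $\omega'$ for some $z\in A\setminus A_u$. Some vertex $w$ has edge-disjoint $\omega$-open paths to $x,u,z$. Since $z\notin A_u$, one of the last two has diameter at least $m/2$. So this event has probability at most
\begin{equation}\label{B1}
U[\tau_q,\tau_q^{m/2},\tau_q]+U[\tau_q,\tau_q,\tau_q^{m/2}].
\end{equation}
By \eqref{conv}, the corresponding triangle satisfies
\begin{equation}\label{tri2}
\|\tau_q^{m/2}*\tau_q*\tau_p\|_\infty\le C(m^{6-d}+\chi_q^2\chi_p/V)\le C\theta .
\end{equation}

\subsection{Three matrix relations}

Put $\Gamma=VG$. Let $\mathbf e$ be the first unit vector. Let $J_j(\alpha,\beta)=V$ if the root of $\beta$ is the root of $\alpha$ plus $j\mathbf e$, and let $J_j(\alpha,\beta)=0$ otherwise. Call a vector or matrix \emph{invariant} if it is unchanged by translations of $\T$. The columns of an invariant matrix $\mathsf M$ that have a given root carry total mass $\|\mathsf M\|/V$. Hence, for invariant $\mathsf M$, an invariant vector $\nu$, and any vector or matrix $f$,
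\begin{equation}\label{op}
\|\mathsf M\Gamma f\|\le2d\|\mathsf M\|\|f\|,\qquad \|\Gamma\nu\|_\infty\le2d\|\nu\|.
\end{equation}
The same holds with $\Gamma^{\top}$ or $J_j$ in place of $\Gamma$. Set
\[
\mu=\delta\chi_q\asymp1,\qquad P=\mu\,\pi_q\Gamma,\qquad \Pi=\pi_q\Gamma\pi_q .
\]

\begin{lemma}\label{rel}
Let $(q,p)$ be admissible.
\begin{itemize}
\item[(a)] $\|\pi_p-P\pi_p\|\le C\theta$.
\item[(b)] $\|\Pi-\Pi^\top\|\le C\theta$.
\item[(c)] For $1\le j\le\ell$, we have $\Pi\ge c_j(\pi_qJ_j\pi_q-E_j)$ entrywise. Here $c_j=(p_c/2)^j/j$, and $E_j\ge0$ is invariant with $\|E_j\|\le C(j^{6-d}+\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\alpha,\beta$ with roots $x,y$, let
\[
D(\alpha,\beta)=\sum_{(u,v)}\PP(L_x=\alpha,\ L'_y=\beta,\ u\in A,\ v\lr y\text{ off }A\text{ in }\omega').
\]
Replacing the last condition by ``$G(L_u,L'_v)=1$ and $v\lr y$ in $\omega'$'' turns $D$ into $V\chi_q\chi_p\,\pi_q\Gamma\pi_p$. In either matrix, the terms with $|v-y|\le\ell$ have total mass at most $CV\chi_qr$. For the other terms, use Lemma \ref{reroute} and \eqref{U}, \eqref{R}--\eqref{tri2}. Since $r/\chi_q\le C\theta$, we obtain
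\begin{equation}\label{D}
\|D-V\chi_q\chi_p\,\pi_q\Gamma\pi_p\|\le C\theta V\chi_q\chi_p .
\end{equation}

Next, $\delta D(\alpha,\beta)=\E[N;L_x=\alpha,L_y'=\beta]$. We have $\tilde L_x=L_x$ unless $\xi$ has an open edge in $Q_\ell(x)$; call this event $O_1$. We have $\tilde L_y=L'_y$ unless $A$ meets $Q_\ell(y)$; call this event $O_2$. Therefore
\[
\|V\chi_p\pi_p-\delta D\|\le\sum_{x,y}\Big(\PP(y\in A)+\E[N(N-1)]+2\E[N;O_1]+2\E[N;O_2]\Big).
\]
The first term sums to $V\chi_q$. The second sums to at most $C\theta V\chi_p$, by \eqref{U}--\eqref{tri1}. For the third,
\begin{equation}\label{O1}
\PP((u,v)\text{ is an exit},\,O_1)\le\delta\,\tau_q(u-x)\tau_p(v-y)\big(\one\{|u-x|\le\ell\}+C\delta r\big),
\end{equation}
which sums to at most $C\delta rV\chi_p$. For the fourth, the tree-graph bound and \eqref{conv} give
\begin{equation}\label{O2}
\sum_{x,y,(u,v)}\PP(u\in A,\,O_2)\,\tau_p(v-y)\le CV\chi_q|Q_\ell|\,\|\tau_q*\tau_q*\tau_p\|_\infty\le CV\chi_qr ,
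\end{equation}
so it sums to at most $CVr$. All four are $O(\theta V\chi_p)$. With \eqref{D}, this proves (a).

(b) Repeat the construction with $\omega'$ of parameter $q$ and with $\xi$ empty. The proof of \eqref{D} now gives $\|D-V\chi_q^2\Pi\|\le C\theta V\chi_q^2$. By \eqref{O2}, replacing $L'_y$ by $\tilde L_y$ changes $D$ by at most $CV\chi_qr$ in norm. The resulting matrix is
\[
\sum_{(u,v)}\PP_q(L_x=\alpha,\ L_y=\beta,\ x\lr u,\ v\lr y,\ u\not\lr v),
\]
which is symmetric.

(c) Keep $\omega'$ of parameter $q$. Then
\[
V\chi_q^2(\pi_qJ_j\pi_q)(\alpha,\beta)=\sum_u\PP(L_x=\alpha,\ L_y'=\beta,\ u\in A,\ u+j\mathbf e\lr y\text{ in }\omega').
\]
Let $V\chi_q^2E_j$ be the contribution in which $|u-y|\le2\ell$ or the last connection does not occur off $A$. The argument for \eqref{B1}, without the diameter restriction, gives
\[
\|E_j\|\le Cr/\chi_q+\tau_q^{*3}(j\mathbf e)\le C(j^{6-d}+\theta).
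\]
For the remaining contribution, condition on $\omega$. Let $u'$ be the last vertex of $A$ on the segment from $u$ to $u+j\mathbf e$, and let $v'=u'+\mathbf e$. The segment avoids $Q_\ell(y)$. By the Harris inequality, applied conditionally on $\omega'$ in $Q_\ell(y)$, we may require the segment from $v'$ onwards to be $\omega'$-open and retain a fraction at least $q^j$ of the probability. Then $v'\lr y$ off $A$, so $G(L_{u'},L'_{v'})=1$. This event is contained in the one defining the term $(u',v')$ of $V\chi_q^2\Pi(\alpha,\beta)$. Given $\omega$, each edge $(u',v')$ arises from at most $j$ vertices $u$.
\end{proof}

\subsection{Approximate fixed points of $P$}

By Lemma \ref{rel}(a), the columns of $\pi_p$ are nearly fixed by $P$. We show that this forces them to be nearly proportional.

\begin{proof}[Proof of Theorem \ref{thmmix}]
Take $t=\eta r^{-2}$, so that $\theta\asymp r^2\eps+1/m$. We may assume that $\theta$ is smaller than any given constant, since otherwise the claim is trivial. In particular, $(q,p)$ is admissible.

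\emph{Step 1: a lower bound on $P^3$.} By Theorem \ref{known}(ii), every entry of $J_i\pi_qJ_j$ is at least $V\min_x\tau_q(x)/\chi_q\ge c$. Applying Lemma \ref{rel}(c) twice,
\[
\Pi\Gamma\pi_q\ge c_i(\pi_qJ_i\Pi-E_i\Gamma\pi_q)\ge c_ic_j\big(c\,\nu_q\otimes\nu_q-\pi_qJ_iE_j-c_j^{-1}E_i\Gamma\pi_q\big).
\]
Fix $\gamma>0$. Choose $j$ large, then $i$ large, and then require $\theta$ to be small. By \eqref{op}, the two subtracted matrices then have norms as small as we wish. For a vector $f\ge0$ we have $\mu\langle\nu_q,\Gamma f\rangle=\|Pf\|$. We obtain a constant $c(\gamma)>0$ and a matrix $\mathsf E\ge0$ such that
\begin{equation}\label{doeblin}
P^3f\ge c(\gamma)\big(\|Pf\|\,\nu_q-\mathsf Ef\big),\qquad\|\mathsf Ef\|\le\gamma\|f\|,\qquad\text{for all }f\ge0 .
\end{equation}

\emph{Step 2: a nearly conserved functional.} Let $\phi(f)=\langle P\nu_p,\Gamma f\rangle$. This functional is positive, and $|\phi(f)|\le C\|f\|$ by \eqref{op}. Summing the columns in Lemma \ref{rel}(a) gives $\|\nu_p-P\nu_p\|\le C\theta$. By the symmetry of $\pi_q$ and Lemma \ref{rel}(b),
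\[
\phi(Pf)=\mu^2\langle\Gamma\nu_p,\Pi\Gamma f\rangle=\mu^2\langle\Pi\Gamma\nu_p,\Gamma f\rangle+O(\theta\|f\|).
\]
Since $\mu^2\Pi\Gamma=P^2$, it follows that
\begin{equation}\label{phi}
|\phi(Pf)-\phi(f)|\le C\theta\|f\|.
\end{equation}
In the same way, $\phi(\nu_q)=\mu\langle\Gamma\nu_p,\Pi\one\rangle=\|P^2\nu_p\|/\mu+O(\theta)\ge c$. The constants in this step do not depend on $\gamma$.

\emph{Step 3: cancellation.} Let $f$ be a vector with sum zero and with positive and negative parts $f_\pm$. Put $\Delta=\|f-Pf\|$. Then $\|Pf_\pm\|\ge\|(Pf)_\pm\|\ge\frac12\|f\|-\Delta$. By \eqref{doeblin},
\[
P^3|f|-|P^3f|=2\min\{P^3f_+,P^3f_-\}\ge2c(\gamma)\Big(\big(\tfrac12\|f\|-\Delta\big)\nu_q-\mathsf E|f|\Big).
\]
Apply $\phi$ to both sides. By \eqref{phi} and $\|P^3f-f\|\le C\Delta$,
\[
C\theta\|f\|+C\Delta\ge c(\gamma)\big(c\|f\|-C\Delta-C\gamma\|f\|\big).
\]
Fix $\gamma$ so small that $C\gamma\le c/2$. For small $\theta$, we conclude that $\|f\|\le C\|f-Pf\|$.

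Apply this to each vector $f_\beta=\pi_p(\cdot,\beta)-\nu_p(\beta)\nu_p$ and sum over $\beta$:
\[
\|\pi_p-\nu_p\otimes\nu_p\|\le C\big(\|\pi_p-P\pi_p\|+\|\nu_p-P\nu_p\|\big)\le C\theta .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmclose}}\label{secclose}

\begin{proof}[Proof of (a)]
Since $\eps(q)\le2t$, Theorem \ref{thmmix} gives
\begin{equation}\label{mixq}
\|\pi_q-\nu_q\otimes\nu_q\|\le C\vt .
\end{equation}
By Lemma \ref{rel}(a) and \eqref{op}, the matrix $\pi_p$ is therefore within $C\vt$ of $\nu_q\otimes\nu'$, where $\nu'=\mu\,\pi_p\Gamma^\top\nu_q$. Comparing total masses and then marginals gives $\|\nu'\|=1+O(\vt)$ and $\|\nu_p-\nu_q\|+\|\nu_p-\nu'\|\le C\vt$. Hence
\begin{equation}\label{mixp}
\|\pi_p-\nu_q\otimes\nu_q\|\le C\vt .
\end{equation}
Finally, $\|\nu'\|=\mu\langle\nu_q,\Gamma\nu_p\rangle=\mu\kappa_q(1)+O(\vt)$.
\end{proof}

\begin{proof}[Proof of (b)]
Use the construction of Section \ref{seccut} with $x=0$ and $y\sim0$, and let $H$ be the event $H_{0y}$ in $\tilde\omega$. Call a quantity \emph{negligible} if it is $O(\vt\chi_p/V)$. Let $N^*$ be the number of exits $(u,v)$ with $|u|>n$, and let $\sum^*$ run over oriented edges with $|u|>n$. By Lemma \ref{lem2pt}(b) and \eqref{adm},
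\begin{equation}\label{near}
\sum_{|z|\le n+2}\tau_{p'}(z)\le C(n^2+n^d\chi_{p'}/V)\le C\vt\chi_{p'}\qquad\text{for }p'\in\{q,p\}.
\end{equation}

We first need a substitute for \eqref{U}. Let $f_1,f_2\le\tau_q$. In $\sum^*U[f_1,f_2,f_3]$, either $|w|>n/2$ or $|w-u|>n/2$. Accordingly, bound $f_1$ or $f_2$ by $C\chi_q/V$. The two parts of the sum are then at most
\begin{equation}\label{Uc}
C\frac{\chi_q\chi_p}V\|f_2*f_3*\tau_p\|_\infty\qquad\text{and}\qquad C\frac{\chi_q\chi_p}V\|f_1*f_3*\tau_p\|_\infty ,
\end{equation}
respectively. Similarly, $(\tau_q*\tau_q)(u)\le C\chi_q^2/V$ for $|u|>n$.

\emph{Step 1: from $H$ to $N^*$.} If $N=N^*=1$, then every $\tilde\omega$-open path from $0$ to $y$ uses the unique exit, so $H$ occurs. Therefore
\[
|\one_H-N^*|\le\one\{H,\,N^*=0\}+N^*(N-1).
\]
The last term has negligible mean, by \eqref{NN}, \eqref{tri1} and \eqref{Uc}. On $H\cap\{N^*=0\}$, either $y\in A$ or there is an exit with $|u|\le n$. In both cases the resulting path from $0$ to $y$ leaves $Q_n$. Thus
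\begin{equation}\label{nofar}
\PP(H,\,N^*=0)\le\tau_q^{n}(y)+\delta\sum_{(u,v):\,|u|\le n}\Big(\tau_q^{n}(u)\tau_p(v-y)+\tau_q(u)\tau_p^{n}(v-y)\Big),
\end{equation}
which is negligible by \eqref{far} and \eqref{near}. Also, $\E[N^*;O_1]$ is negligible by \eqref{O1} and \eqref{far}. Up to a negligible error, $\E[F(\tilde L_0);H]$ therefore equals
\begin{equation}\label{step1}
\E[F(L_0)N^*]=\delta\sum\nolimits^*\E[F(L_0);\ u\in A,\ v\lr y\text{ off }A\text{ in }\omega'].
\end{equation}

\emph{Step 2: localizing at both ends.} We replace the last condition in \eqref{step1} by the weaker one
\[
v\lr y\text{ in }\omega',\qquad G(L_u,L'_v)=G(L_0,L'_y)=1 .
\]
The events $R(u,v,y)$ and $R(0,y,v)$ contribute negligibly, by \eqref{R} and the bound $\tau_q(u)\le C\chi_q/V$. Off these events, apply Lemma \ref{reroute} first at $(u,v)$ and then, with the path reversed, at $(0,y)$. Since $L'_y$ is disjoint from $A_u$, we find that $v\lr y$ off $A_u\cup A_0$.

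If this connection does not occur off $A$, we obtain the diagram $U$ with $z\in A\setminus(A_u\cup A_0)$. When $|w|>n/2$, we use $z\notin A_u$ to replace $f_2$ or $f_3$ by $\tau_q^{m/2}$. When $|w-u|>n/2$, we use $z\notin A_0$ to replace $f_1$ or $f_3$ by $\tau_q^{m/2}$. By \eqref{Uc} and \eqref{tri2}, the error is negligible.

Sum over $y\sim0$ and use the independence of $\omega$ and $\omega'$. Up to a negligible error, the left side of (b) equals
\begin{equation}\label{step2}
\frac{\mu\chi_p}V\sum_{\alpha,\beta}F(\alpha)\,\pi_q(\alpha,\beta)\,(\Gamma\pi_p\Gamma^\top)(\beta,\alpha),
\end{equation}
where the sum is over all pairs whose roots are more than $n$ apart.

\emph{Step 3: mixing.} If $\alpha,\beta$ have roots $x,u$, then
\[
(\Gamma\pi_p\Gamma^\top)(\beta,\alpha)\le\frac V{\chi_p}\sum_{v\sim u,\ y\sim x}\tau_p(v-y).
\]
This is at most $C$ when $|x-u|>n$. By \eqref{mixq}, we may therefore replace $\pi_q$ by $\nu_q\otimes\nu_q$ in \eqref{step2}. Under $\nu_q\otimes\nu_q$ the two roots are independent and uniform, so by \eqref{near} we may then drop the restriction on the roots. Finally, by \eqref{mixp} and \eqref{op}, we may replace $\pi_p$ by $\nu_q\otimes\nu_q$. Each change is negligible. What remains is $\mu\kappa_q(1)\kappa_q(F)\chi_p/V$, and part (a) completes the proof.
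\end{proof}

\begin{proof}[Proof of (c)]
Take $x=0$. The set $A$ is contained in the $\tilde\omega$-cluster of $0$. So the probability in question is at most $\PP(H,N^*=0)+\E[N^*;|A|\le h]$. The first term is negligible by \eqref{nofar}. By \eqref{far}, the second is at most $C\delta\,\E[|A|;|A|\le h]\,\chi_p/V$.
\end{proof}

\end{document}
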